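\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\E{\mathsf{E}}
\def\Gr{{\mathbf G}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A short proof of Shkredov's criterion for small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Shkredov showed that the common energies of the subsets of a set determine its doubling constant up to a power. We prove this by a direct count, without the Balog--Szemer\'edi--Gowers theorem, and lower the exponent from $26$ to $6$. We also correct one inequality in the original statement.
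}

\section{Introduction}
\label{sec:intr}

Let $A,B$ be finite non--empty subsets of an abelian group $\Gr$. Their {\it sumset} is $A+B=\{a+b : a\in A,\ b\in B\}$, and their {\it common additive energy} is
\[
 \E(A,B)=|\{(a,a',b,b')\in A^2\times B^2 ~:~ a-b=a'-b'\}| \,.
\]
The ratio $\cD[A]=|A+A|/|A|$ is called the {\it doubling constant} of $A$. A small sumset forces a large energy, because by Cauchy--Schwarz
\begin{equation}\label{f:CS}
 \E(A,B)\ge \frac{|A|^2|B|^2}{|A\pm B|} \,.
\end{equation}
In the other direction, the theorem of Balog, Szemer\'edi and Gowers \cite{BSz,Gowers} extracts from a set of large energy a large {\it subset} of small doubling, but the set itself may have a large sumset.

Shkredov \cite{Sh} found an energy condition that controls the whole of $A+A$. If $\cD[A]\le K/2$, then \eqref{f:CS} gives
\begin{equation}\label{f:hyp}
 \E(X,Y)\ge \frac{|X||Y|^2}{K}
 \qquad \mbox{for all } X,Y\subseteq A \mbox{ with } |X|\ge |A|/2 \,,
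\end{equation}
and he proved that, conversely, \eqref{f:hyp} implies $\cD[A]\ll K^{26}$. His proof takes a structured subset from Schoen's version \cite{Schoen} of the Balog--Szemer\'edi--Gowers theorem, covers half of $A$ by its translates in an iterative procedure, and then applies a covering lemma and the Pl\"unnecke--Ruzsa inequality. The sequel \cite{Sh2} treats a weaker condition and starts from the same structured subset. We know of no other proof of the criterion. Here we obtain it in the following form.

\begin{theorem}\label{t:intr}
Let $A\subseteq\Gr$ be a finite non--empty set satisfying \eqref{f:hyp}. Then $|A+A|\le 2^9K^6|A|$.
\end{theorem}

The proof uses only the pigeonhole principle and the Cauchy--Schwarz inequality, and no structured subset appears in it. We find a set $W$ of at most $2K$ points such that {\it every} element of $A+A$ has many representations in $2W+3A-3A$. The main step is Lemma \ref{l:key}. It rests on the observation that, of any two functions on $A$, one is pointwise the smaller on at least half of $A$, and \eqref{f:hyp} can be applied to that half.

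The other ingredients are familiar. Bounding a sumset by counting representations as longer sums is the last step of Gowers' argument \cite{Gowers}. The sets $A\cap(A-s)$ are a standard tool, see \cite{KK,Schoen}, and our choice of $W$ is a variant of Ruzsa's covering argument \cite[Section 2.4]{TV}.

The full main theorem of \cite{Sh} also compares energies with direct sums, and we prove it as Theorem \ref{t:main}, with one necessary change. The inequality $\cE_T\ll T\cS_T^2$ stated there (see Section \ref{sec:def} for the notation) is false for every fixed $T$, as we show in Proposition \ref{p:counter}. We prove that it becomes true when the index $T$ on the right is replaced by any larger number. All other assertions are obtained as stated, with smaller exponents. References to \cite{Sh} are to the arXiv version.

\section{Definitions}
\label{sec:def}

Throughout, $A$ and $B$ are finite and non--empty. We write $nA$ for the sum of $n$ copies of $A$, and $(-n)A=-(nA)$. A symbol such as $r_{2A-A}(x)$ counts the representations of $x$ in the indicated form, in this case the triples $(a_1,a_2,a_3)\in A^3$ with $a_1+a_2-a_3=x$. We abbreviate the even function $r_{A-A}$ to $r$. Note that
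\begin{equation}\label{f:E_r}
 \E(X,Y)=\sum_{y,y'\in Y} r_{X-X}(y-y') \,.
\end{equation}
The sum $X+Y$ is {\it direct} if $|X+Y|=|X||Y|$, and then $\E(X,Y)=|X||Y|$.

Following \cite{Sh}, for $1\le T\le\infty$ put
\[
 \cD[A;B]=\frac{|A+B|}{|A|}\,,\qquad
 \cE_T[A;B]=\max_{X,Y}\frac{|X|^2|Y|^2}{|A|\,\E(X,Y)}\,,\qquad
 \cS_T[A;B]=\max_{X+Y\ \mathrm{direct}}\frac{|X||Y|}{|A|}\,.
\]
Both maxima are over non--empty $X\subseteq A$, $Y\subseteq B$ with $|X|\ge|A|/T$, so both are non--decreasing in $T$. We omit the index when $T=\infty$, and the second argument when $B=A$. As usual, $a\ll b$ means $a=O(b)$.

The only result we quote in the proof of Theorem \ref{t:main} is the Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV}:
\begin{equation}\label{f:PR}
 |kA-lA|\le \cD^{k+l}[A]\cdot|A| \qquad \mbox{for all integers } k,l\ge 0\,.
\end{equation}
It is needed only to deduce the corollary \eqref{f:main4} on higher sumsets.

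\section{Preliminary results}
\label{sec:prelim}

The first lemma says that a sum of two popular differences is popular in $3A-3A$.

\begin{lemma}\label{l:key}
Suppose that $A$ satisfies \eqref{f:hyp}. Then for all $s,t\in\Gr$
\[
 r_{3A-3A}(s+t)\ge \frac{|A|}{2K^2}\, r(s)^2\, r(t)^2 \,.
\]
\end{lemma}
\begin{proof}
We may assume that $r(s),r(t)>0$. As $r$ is even, it is enough to prove the bound with $s-t$ in place of $s+t$. For $u\in\{s,t\}$ put
\[
 A_u=\{y\in A : y+u\in A\}\,,\qquad f_u(x)=\frac{r_{2A-A}(x+u)}{r(u)^2}\,,
\]
so that $|A_u|=r(u)$. One of the sets $\{x\in A: f_s(x)\le f_t(x)\}$ and $\{x\in A: f_t(x)\le f_s(x)\}$ has at least $|A|/2$ elements. By symmetry we may assume that it is the first, and we call it $X$.

A solution of $x-y=x'-y'$ with $x,x'\in X$ and $y,y'\in A_s$ gives a representation $x+s=x'+(y+s)-y'$ in $2A-A$. Different solutions with the same $x$ give different representations. Hence, by \eqref{f:hyp},
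\[
 \sum_{x\in X}f_s(x)\ge \frac{\E(X,A_s)}{|A_s|^2}\ge\frac{|X|}{K}\,.
\]
The choice of $X$ and Cauchy--Schwarz now give
\[
 \frac{r_{3A-3A}(s-t)}{r(s)^2r(t)^2}=\sum_{x\in\Gr}f_s(x)f_t(x)\ge\sum_{x\in X}f_s(x)^2\ge\frac{|X|}{K^2}\ge\frac{|A|}{2K^2}\,.
\]
\end{proof}

Next, every element of $A$ differs from one of a few fixed points by a popular difference. We need this in an averaged form.

\begin{lemma}\label{l:cover}
Suppose that $A$ satisfies \eqref{f:hyp}. Then there is a set $W\subseteq A$ with $|W|\le 2K$ such that
\[
 \sum_{w\in W} r(a-w)\ge \frac{|A|}{2}\qquad\mbox{for all } a\in A\,.
\]
\end{lemma}
\begin{proof}
Take a maximal set $W\subseteq A$ with $\E(A,W)\le 2|A||W|$. By \eqref{f:hyp} with $X=A$ we have $|W|\le 2K$. For $a\in W$ the sum contains the term $r(0)=|A|$. For $a\in A\setminus W$, formula \eqref{f:E_r} and maximality give
\[
 |A|+2\sum_{w\in W}r(a-w)=\E(A,W\cup\{a\})-\E(A,W)>2|A|\,.
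\]
\end{proof}

These two lemmas suffice for Theorem \ref{t:intr}. To pass from energies to direct sums we use random selection followed by deletion. This idea comes from Dubickas, Schoen, Silva and \v{S}arka \cite[Theorem 1.3]{DSSS} and is also used in \cite[Lemma 4]{Sh}. Sampling with repetition avoids any case analysis.

\begin{lemma}\label{l:direct}
Let $X,Y\subseteq\Gr$ be finite non--empty sets with $\E(X,Y)=|X||Y|^2/L$, and let $\kappa\in(0,1)$. Then there are $X'\subseteq X$ and $Y'\subseteq Y$ such that $X'+Y'$ is direct, $|X'|\ge(1-\kappa)|X|$ and $|Y'|^2\ge\kappa L$.
\end{lemma}
\begin{proof}
Let $l\ge1$ be the largest integer with $\binom{l}{2}\le\kappa L$, so that $l^2\ge\binom{l+1}{2}>\kappa L$. Pick $y_1,\dots,y_l\in Y$ uniformly and independently. By \eqref{f:E_r} the mean of $r_{X-X}(y_i-y_j)$ is $|X|/L$ for $i\ne j$. So for some choice of the points
\[
 \sum_{i<j}r_{X-X}(y_i-y_j)\le\kappa|X|\,.
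\]
Delete from $X$ every $x$ such that $x+y_i-y_j\in X$ for some $i<j$. The remaining set $X'$ has at least $(1-\kappa)|X|>0$ elements, and the translates $X'+y_i$ are pairwise disjoint. In particular the $y_i$ are distinct, and we take $Y'=\{y_1,\dots,y_l\}$.
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{t:intr}]
Take $W$ from Lemma \ref{l:cover}. By Cauchy--Schwarz, $\sum_{w\in W}r(a-w)^2\ge|A|^2/(4|W|)$ for every $a\in A$. Hence Lemma \ref{l:key} gives, for all $a,b\in A$,
\[
 r_{2W+3A-3A}(a+b)=\sum_{w,w'\in W}r_{3A-3A}\big((a-w)+(b-w')\big)
 \ge\frac{|A|}{2K^2}\left(\frac{|A|^2}{4|W|}\right)^2 .
\]
The function $r_{2W+3A-3A}$ has total sum $|W|^2|A|^6$. Therefore
\[
 |A+A|\le 2^5K^2|W|^4|A|\le 2^9K^6|A|\,.
\]
\end{proof}

We can now give the complete statement, which corresponds to \cite[Theorem 8]{Sh}. The exponents $6$ and $12$ in \eqref{f:main3} replace the values $26$ and $36$ given there.

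\begin{theorem}\label{t:main}
Let $A,B$ be finite non--empty subsets of an abelian group. For all $T\ge1$ and $\kappa\in(0,1)$,
\begin{equation}\label{f:main1}
 1\le\cS_T[A;B]\le\cE_T[A;B]\le\cD[A;B]\,,
\end{equation}
\begin{equation}\label{f:main2}
 \cE_T[A;B]\le\frac{T}{\kappa(1-\kappa)^2}\,\cS^2_{T/(1-\kappa)}[A;B]\,.
\end{equation}
For all $T\ge2$,
\begin{equation}\label{f:main3}
 \cD[A]\le2^{15}\cE_T^6[A]
 \qquad\mbox{and}\qquad
 \cD[A]\le2^{39}\cS_4^{12}[A]\le2^{39}\cS^{12}[A]\,.
\end{equation}
Consequently, for all non--zero integers $n,m$,
\begin{equation}\label{f:main4}
 \cS[nA;mA]\le\cE[nA;mA]\le\cD[nA;mA]\le\left(2^{39}\cS^{12}[A]\right)^{|n|+|m|}.
\end{equation}
\end{theorem}
\begin{proof}
The first inequality in \eqref{f:main1} follows by taking $X=A$ and $|Y|=1$. The second holds because $\E(X,Y)=|X||Y|$ for a direct sum, and the third follows from \eqref{f:CS} and $X+Y\subseteq A+B$. This also covers $T=\infty$.

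For \eqref{f:main2}, let $\cE_T[A;B]$ be attained at $X,Y$, and apply Lemma \ref{l:direct} to this pair. In its notation $\cE_T[A;B]=L|X|/|A|$. Since $|X|\ge|A|/T$, we have $|X'|\ge(1-\kappa)|A|/T$ and
\[
 \cS^2_{T/(1-\kappa)}[A;B]\ge\frac{|X'|^2|Y'|^2}{|A|^2}\ge\kappa(1-\kappa)^2\frac{L|X|^2}{|A|^2}\ge\frac{\kappa(1-\kappa)^2}{T}\,\cE_T[A;B]\,.
\]

By definition, \eqref{f:hyp} holds with $K=2\cE_2[A]$, so Theorem \ref{t:intr} gives $\cD[A]\le2^{15}\cE_2^6[A]$. Also $\cE_2[A]\le16\cS_4^2[A]$, by \eqref{f:main2} with $\kappa=1/2$. These two bounds and monotonicity in $T$ give \eqref{f:main3}.

Finally, $|nA|\ge|A|$, so $\cD[nA;mA]\le\cD^{|n|+|m|}[A]$ by \eqref{f:PR}. Now \eqref{f:main4} follows from \eqref{f:main1} and \eqref{f:main3}.
\end{proof}

The rest of the paper concerns the limits of Theorem \ref{t:main} and is not needed for its proof.

\begin{remark}
The threshold $|A|/2$ in \eqref{f:hyp} cannot be raised to $(1/2+\varepsilon)|A|$, as a union of two subgroups shows \cite[Remark 13]{Sh}. In our proof it is exactly what the pigeonhole step of Lemma \ref{l:key} requires.

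We do not know the best exponent in the first bound of \eqref{f:main3}, but it is at least $2$. Indeed, $\cE_T[A]\le|A-A|/|A|$ by \eqref{f:CS}. For every $c<2$, Lin and Li \cite{LL} constructed sets with $\cD[A]>(|A-A|/|A|)^c$, and their Cartesian powers rule out the exponent $c$ with any constant.
\end{remark}

It remains to show that \eqref{f:main2} cannot be replaced by the bound $\cE_T[A;B]\ll T\cS_T^2[A;B]$ stated in \cite{Sh}. For $T=1$ this is immediate: $\cS_1[A]=1$ for every $A$, while $\cE_1[A]\ge|A|^3/\E(A,A)\ge|A|/2$ for a Sidon set $A\subset\Z$. The derivation in \cite{Sh} overlooks that one passes to a proper subset of $X$ in making the sum direct. The bound fails for larger $T$ as well.

\begin{proposition}\label{p:counter}
Fix a real number $T\ge1$. For every sufficiently large integer $q$ there are finite sets $A,B\subset\Z$ with
\[
 \cE_T[A;B]\ge\frac{q}{3T}\qquad\mbox{and}\qquad\cS_T[A;B]\le\left\lceil(4Tq)^{1/3}\right\rceil .
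\]
In particular, $\cE_T[A;B]/\cS_T^2[A;B]$ is unbounded.
\end{proposition}
\begin{proof}
Put $l=\lceil(4Tq)^{1/3}\rceil+1$, and let $q$ be so large that $4l^2\le q$. Let $B=\{2,4,\dots,2^q\}$, a set whose non--zero differences are all distinct. Form $X\subseteq\{1,\dots,n\}$ by taking each element independently with probability $1/q$. Below, $n\to\infty$ with $T$ and $q$ fixed.

For $Y\subseteq B$ with $|Y|=l$, let $\Gamma_Y$ be the graph on $X$ in which distinct $x,x'$ are adjacent when $x-x'\in Y-Y$. There are $\binom{l}{2}$ positive $d\in Y-Y$. For each of them, a pair $\{x,x+d\}\subseteq\{1,\dots,n\}$ is an isolated edge of $\Gamma_Y$ with probability at least $q^{-2}(1-2l^2/q)\ge q^{-2}/2$. Each count below is a sum of indicators that depend on windows of bounded length, so it has variance $O(n)$. By Chebyshev's inequality we can therefore fix $X$ such that
\begin{itemize}
\item $|X|=(1+o(1))n/q$;
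\item $r_{X-X}(d)=(1+o(1))n/q^2$ for all non--zero $d\in B-B$;
\item every $\Gamma_Y$ has at least $(1-o(1))\,l(l-1)|X|/(4q)$ isolated edges.
\end{itemize}
Let $A=X\cup I$, where $I$ is an interval disjoint from $X$ (possibly empty) whose length is chosen so that $|A|=\lfloor T|X|\rfloor$. Then $|X|-1<|A|/T\le|X|$. By \eqref{f:E_r} we have $\E(X,B)\le(2+o(1))q|X|$, and so $\cE_T[A;B]\ge q/(3T)$ for large $n$.

Now let $X'+Y$ be direct, where $X'\subseteq A$, $Y\subseteq B$ and $|Y|=l$. Then $l\,|X'\cap I|\le|I+Y|\le|I|+2^q$. Also, $X'$ misses an endpoint of every isolated edge of $\Gamma_Y$. Hence
\[
 |X'|\le\left(\frac{T}{l}+1-\frac{l(l-1)}{4q}+o(1)\right)|X|\,.
\]
Since $l^2(l-1)>4Tq$, this is less than $|A|/T$ for large $n$. Thus every direct sum admitted in the definition of $\cS_T[A;B]$ has $|Y|\le l-1$, and so $\cS_T[A;B]\le l-1$.
\end{proof}

\end{document}
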